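\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Rigidity of the Huygens principle for KPP fronts in periodic composites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On large scales, a KPP front in a periodic medium obeys the Huygens principle in a Finsler metric. We prove that, for constant diffusion, this metric is Riemannian only when the growth rate is constant. In dimension three the growth rate may be any bounded measurable function, so the result covers inclusions of arbitrary shape and contrast. For smooth growth rates it holds in every dimension $n \geq 3$. Consequently, no such heterogeneous medium is isotropic, and a localized front is strictly slower than the slowest planar one in almost every direction. The proof continues the dispersion relation to complex momenta and analyzes its resonances at infinity.
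\end{abstract}

\section{Introduction.}

We study the Cauchy problem
\begin{equation} \label{rde}
\frac{\partial u^\varepsilon}{\partial t} = \varepsilon \Delta u^\varepsilon + \frac{1}{\varepsilon}\, c\Big(\frac{x}{\varepsilon}, u^\varepsilon\Big) u^\varepsilon,\quad t>0,\ x \in \R^n, \qquad u^\varepsilon(0,x) = g(x),
\end{equation}
where $0 \leq g \leq 1$ is continuous and has nonempty compact support $G_0$. The function $c$ is periodic in $x$ with respect to some lattice and is of KPP type: $c(x,1)=0$, and $0<c(x,u)\leq c(x,0)$ for $0<u<1$. The growth rate $V(x)=c(x,0)$ is measurable, bounded, and bounded away from zero. Since the lattice is arbitrary, any constant diffusion matrix can be reduced to (\ref{rde}) by a linear change of variables.

For $p \in \R^n$, let $k(p)$ be the principal eigenvalue of $(\nabla+p)^2+V$ on periodic functions. Put
\begin{equation} \label{shape}
W = \{x \in \R^n: x \cdot p \leq k(p) \ \text{for all } p\}, \qquad h(p) = \inf_{s>0} \frac{k(sp)}{s}.
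\end{equation}
Then $W$ is a symmetric convex body with support function $h$. By the theorem of G\"artner and Freidlin (\cite{GF}, \cite{Fr}, Ch.~7; see \cite{Ro} for a recent survey), $u^\varepsilon(t,\cdot)$ tends to one inside $G_0+tW$ and to zero outside. Thus the interface follows the Huygens principle in the metric whose unit ball is $W$. For a unit vector $e$, the number $h(e)$ is the minimal speed of pulsating planar fronts with normal $e$ (\cite{BHN}).

Freidlin and Koralov \cite{FK} studied fronts in layered composites and discussed media with periodic inclusions. They found that the Riemannian metric of a single material has to be replaced by a Finsler metric. We ask whether this is unavoidable for (\ref{rde}). Can inclusions be arranged so that the composite spreads fronts exactly as some homogeneous, possibly anisotropic, material does? The answer is negative:

\medskip
\noindent {\it Let $n=3$, or let $n \geq 3$ and $V \in C^\infty$. Then $W$ is an ellipsoid if and only if $V$ is constant almost everywhere.}
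\medskip

\noindent This is the content of Theorems \ref{thm3} and \ref{thmn}. No smallness, symmetry, or genericity is assumed. Periodicity is essential, since a random medium with a rotation-invariant law has a round limit shape. The result also contrasts with linear homogenization, where cubic symmetry already makes a composite isotropic.

Direction dependence of the speeds was discussed by Berestycki, Hamel, and Nadirashvili \cite{BHN}. Ducasse \cite{Du} constructed perforated domains where it occurs, and asked whether a perforated domain can have a direction-independent speed. Our theorem answers the corresponding question for heterogeneous growth rates. For bistable reactions there is much more freedom: speeds in finitely many rational directions can be prescribed \cite{DG}. A geometric analogue of our result is the theorem of Bangert \cite{Ba}, which implies that a two-dimensional torus with Euclidean stable norm is flat.

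The closest earlier rigidity results start from different data. Luo, Tran, and Yu \cite{LTY} asked what the whole function $k$ reveals about $V$. B\"attig, Kn\"orrer, and Trubowitz \cite{BKT} obtained rigidity for $n=3$ from the Fermi surface, which is a level set of the dispersion relation. The body $W$ gives neither of these. It only gives the cone with vertex at the origin that is tangent to the graph of $k$. The set of contact is unknown and need not lie in one level.

We show that, if this cone is quadratic, the contact persists along a complex hypersurface in the cone that reaches infinity. There we find a point at which the intersection is transversal. The idea of examining the complex dispersion relation at infinity, and the role of Hill operators there, come from \cite{KT} and \cite{BKT}; see \cite{Liu} for recent work on its irreducibility. The grouping of frequencies by resonances is familiar from the Bethe--Sommerfeld problem (for example, \cite{Pa}). The main difficulty for $n \geq 3$ is that the branches of the dispersion relation become dense at infinity, while we have almost no information about where the hypersurface lies.

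In Section~\ref{complex} we construct the hypersurface and select points on it. Section~\ref{meas} treats measurable $V$ in dimension three, by counting lattice points near a circle. Section~\ref{smooth} treats smooth $V$ in all dimensions $n \geq 3$. Consequences and limitations are discussed in Section~\ref{remarks}.

\section{The dispersion relation at complex momenta.} \label{complex}

From now on $n \geq 3$, and $c$, $C$ denote positive constants. We write $A \lesssim B$ for $A \leq CB$. The dot product on $\C^n$ is bilinear. A hypersurface is a complex analytic set of pure codimension one. The basic facts about analytic sets that we use can be found in \cite{Ch}.

If $V$ is constant, then $W$ is a ball. In Sections \ref{complex}--\ref{smooth} we assume, in order to reach a contradiction, that
\begin{equation} \label{assume}
V \text{ is not constant, and } h(p) = \sqrt{Mp \cdot p} \ \text{ for } p \in \R^n,
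\end{equation}
where $M$ is a real symmetric positive-definite matrix.

\subsection{Tangency to a cone.}

The eigenvalue $k(p)$ is algebraically simple. It is an even real-analytic function with positive-definite Hessian, and $k(p) \geq |p|^2 + \inf V$. Hence, for $|e|=1$, the infimum in (\ref{shape}) is attained at a unique $s(e)$, which is analytic in $e$. The points $(s(e)e, k(s(e)e))$ form a real-analytic manifold $\Sigma_\R$ of dimension $n-1$. Since $k \geq h$ with equality on $\Sigma_\R$, we have $\nabla k = \nabla h$ there.

For $(p,E) \in \C^n \times \C$, consider the operator $D = (\nabla+p)^2+V-E$ on periodic functions. The regularized determinant $F(p,E) = \det_{n+1}(D(\Delta-1)^{-1})$ is entire and vanishes exactly when $D$ is not invertible (see \cite{Ku}). Locally, it equals the determinant of any finite-dimensional Schur complement of $D$ times a nonvanishing holomorphic function. In particular, near $\Sigma_\R$ it is a nonvanishing multiple of $k(p)-E$.

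The cone $\mathcal{Q} = \{E^2 = Mp\cdot p\} \subset \C^{n+1}$ is irreducible. The function $F$ does not vanish identically on it, since $k(se)>h(se)$ for $s \neq s(e)$. Let $\Sigma$ be the irreducible component of $\{F=0\} \cap \mathcal{Q}$ that contains the complexification of a small piece of $\Sigma_\R$. Its dimension is $n-1$. The form $dF \wedge d(E^2 - Mp \cdot p)$ vanishes on $\Sigma_\R$, and therefore on all of $\Sigma$. Denote local holomorphic branches of $\sqrt{Mp\cdot p}$ again by $h$. We have proved that
\begin{equation} \label{tang}
F(p,h(p)) \text{ and its gradient in } p \text{ vanish whenever } (p,h(p)) \in \Sigma,\ h(p) \neq 0.
\end{equation}

\subsection{Resonant frequencies.} \label{resfreq}

Let $\Gamma$ be the lattice of all $\xi$ for which $e^{i \xi \cdot x}$ is periodic. On $\ell^2(\Gamma)$, the operator $D$ is the sum of the convolution with $\hat V$, still denoted by $V$, and the diagonal operator with entries
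\[
\sigma_\xi = (p+i\xi)\cdot(p+i\xi) - E.
\]
These entries satisfy
\begin{equation} \label{diff}
\sigma_{\xi+\eta} - \sigma_\xi = 2i(p+i\xi)\cdot \eta - |\eta|^2, \qquad \im(\sigma_{\xi+\eta} - \sigma_\xi) = 2 \re p \cdot \eta.
\end{equation}
Fix $K \geq 8\|V\|_\infty+1$. If $V$ is smooth, we also require that $K \geq 8 \sum_\eta |\hat V(\eta)|$. A frequency $\xi$ is {\it resonant} at $(p,E)$ if $|\sigma_\xi| \leq K$. Every point of $\Sigma$ has a resonant frequency, since $D$ would be invertible otherwise.

Let $B \subset \Lambda \subset \Gamma$, where $B$ is finite and $|\sigma_\xi| \geq K/2$ on $\Lambda \setminus B$. Restrict $D$ to $\Lambda$ and take the Schur complement onto $B$. The result is
\begin{equation} \label{schur}
\mathcal{M} = \operatorname{diag}(\sigma_\xi)_{\xi \in B} + \sum_{m=0}^\infty P V (-QV)^m P.
\end{equation}
Here $P$ is the projection onto $\ell^2(B)$, and $Q$ is diagonal, with entries $1/\sigma_\xi$ on $\Lambda \setminus B$ and zero elsewhere. Note that $\|QV\| \leq 1/4$.

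We will often pass to the limit in (\ref{schur}), after translating $\Gamma$ so that a resonant frequency is at the origin. If the entries of $Q$ converge, then $Q$ converges strongly, and the limit may be taken term by term. In other words, {\it frequencies with $\sigma_\xi \to \infty$ drop out in the limit.} When the matrices are bounded and depend holomorphically on parameters, the convergence is locally uniform.

The following operators arise in such limits. Let $\eta_0 \in \Gamma$ be primitive and $e = \eta_0/|\eta_0|$. Put $V_0(s) = \sum_j \hat V(j\eta_0) e^{ij|\eta_0|s}$, and let
\[
A(\omega) = \Big(\frac{d}{ds}+\omega\Big)^2 - \omega^2 + V_0(s)
\]
act on functions of period $2\pi/|\eta_0|$. By (\ref{diff}), the restriction of $D$ to $\xi + \Z\eta_0$ is $A(\omega)+\sigma_\xi$, where $\omega = (p+i\xi)\cdot e$.

\begin{lemma} \label{hill}
The pairs $(\omega,t)$ for which zero is an algebraically multiple eigenvalue of $A(\omega)+t$ form a locally finite subset of $\C^2$.
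\end{lemma}
\proof Let $\mathcal{D}(\lambda)$ be the Hill discriminant of the equation $y''+V_0y = \lambda y$. It is a nonconstant entire function. The eigenvalues of $A(\omega)$ are the numbers $\lambda-\omega^2$, where $\lambda$ is a zero of $\mathcal{D}(\lambda) - 2\cosh(2\pi\omega/|\eta_0|)$, and the algebraic multiplicity is the order of the zero (\cite{Na}, Ch.~1). At a multiple zero $\mathcal{D}'(\lambda)=0$. This leaves a discrete set of $\lambda$, and a discrete set of $\omega$ for each of them. \qed

\subsection{Choice of points near infinity.} \label{choice}

We first record a way to move along a hypersurface about which nothing is known.

\begin{lemma} \label{maxp}
Let $X$ be a hypersurface in a neighborhood of the closed ball of radius $\rho$ about a point $p \in X$. Let $\Pi$ be the orthogonal projection onto a subspace of $\R^n$ of dimension at least two. Then there is $p' \in X$ with $|p'-p| \leq \rho$ and $|\Pi \re p'| \geq \rho/3$.
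\end{lemma}
\proof Take orthonormal vectors $e_1,e_2$ in the subspace. The analytic set $\{z \in \C^2: p+z_1e_1+z_2e_2 \in X\}$ contains the origin and has no isolated points. By the maximum principle for $\exp(z \cdot z)$, it contains a point with $|z| = \rho$ and $\re (z\cdot z) \geq 0$. At this point $|\re z| \geq \rho/\sqrt2$. Thus either $p$ or $p+z_1e_1+z_2e_2$ has the required property. \qed
\medskip

Put $\theta = 1/(4n(n+2))$. All objects below depend on a parameter $R$ that tends to infinity along a sequence. We suppress this dependence and pass to subsequences freely.

\begin{lemma} \label{points}
Under assumption (\ref{assume}), there are points $(p_0,E_0) \in \Sigma$, with $p_0 = a+ib$, $|a| = (1+o(1))R$, and $|p_0|+|E_0| \lesssim R$, for which one of the following holds.

{\rm (I)} The branch $h$ with $h(p_0) = E_0$ is holomorphic and has bounded gradient in the ball $|p-p_0|<cR$. The set $X = \{p: (p,h(p)) \in \Sigma\}$ is a hypersurface in this ball. All $\eta \in \Gamma$ satisfying
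\begin{equation} \label{short}
|\eta| \leq R^\theta, \qquad |a \cdot \eta| \leq R^{1/2}
\end{equation}
are integer multiples of one such vector $\eta_0$, which is primitive or zero.

{\rm (II)} There is a holomorphic map $y \mapsto (p(y),E(y)) \in \Sigma$, defined for $y \in \C^{n-1}$, $|y|<cR$, and equal to $(p_0,E_0)$ at the origin. Its first derivatives are $O(1)$, its second derivatives are $O(1/R)$, and $|\nabla_y (\eta \cdot p)| \geq c|\eta|$ for $\eta \in \R^n$. Uniformly on bounded sets of $y$, for large $R$ we have $|E| \geq c$ and
\begin{equation} \label{caseII}
|\re p \cdot \eta| > R^{1/2} \ \text{ for } \eta \in \Gamma,\ 0<|\eta| \leq R^\theta, \qquad \Big|\re \Big( v \cdot \Big(2p - \frac{Mp}{E}\Big)\Big)\Big| \geq cR,
\end{equation}
where $v = a/|a|$.
\end{lemma}

\proof Suppose first that $\Sigma$ contains a sequence with $|p| \to \infty$ and $|E| \geq c|p|$. Then $h$ is holomorphic, with bounded gradient, in a ball of radius comparable to $|p|$. By Lemma~\ref{maxp}, we can move within half of this ball to a point of $X$ whose real part $a_0$ is comparable to $|p|$. Put $R = |a_0|$, $H = R^\theta$, and $T_j = R^{3/4}H^{-j(n+2)}$. Note that $T_j \geq R^{1/2}$ for $j \leq n$.

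Given a point of $X$ with real part $a_j$, let $N_j$ be the span of those $\eta \in \Gamma$ for which $|\eta| \leq H$ and $|a_j\cdot\eta| \leq T_j$. If $\dim N_j \geq 2$, apply Lemma~\ref{maxp} to $N_j$ with $\rho = T_j/(2H)$, and let $a_{j+1}$ be the real part of the new point. If $|\eta| \leq H$ and $|a_j \cdot \eta|>T_j$, then $|a_{j+1}\cdot \eta|>T_j/2$. Hence $N_{j+1} \subset N_j$.

This inclusion is strict. Otherwise $N_j$ would have a basis of lattice vectors with $|\eta| \leq H$ and $|a_{j+1}\cdot\eta| \leq T_{j+1}$. The volume spanned by independent lattice vectors is bounded below, so Cramer's rule would give $|\Pi a_{j+1}| \lesssim H^{n-1}T_{j+1} = o(\rho)$. Thus $\dim N_j \leq 1$ after fewer than $n$ steps. The total displacement is $o(R)$, and we obtain (I).

Now suppose that $E = o(|p|)$ as $|p| \to \infty$ on $\Sigma$. Write $p = y+zu$, where $u$ is a unit eigenvector of $M$ with eigenvalue $\mu$ and $y \cdot u = 0$. On $\Sigma$ we have $\mu z^2 = E^2 - My\cdot y$, so $|z|+|E| \lesssim 1+|y|$. Therefore $\Sigma$ is a finite branched cover of the $y$-space. By Liouville's theorem, the values of $E$ over $y$ are the roots of a monic polynomial $\Phi(y,\cdot)$ whose coefficients are polynomials in $y$.

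Choose $y_0$ with $My_0\cdot y_0 \neq 0$. We also require that the leading homogeneous parts of the following polynomials do not vanish at $y_0$: the nonzero coefficients of $\Phi$, and the discriminant of its square-free part. For large $s$, the part of $\Sigma$ over the ball $|y-sy_0|<cs$ is then a finite union of holomorphic graphs. Their derivatives satisfy the bounds in (II), with $s$ in place of $R$, by Cauchy's estimates in a smaller ball.

Rescaled by $s$, the maps $p(y)$ converge to parametrizations of pieces of the cone $Mp \cdot p=0$. At a nonzero point of this cone, $\re p \neq 0$, and the normal $Mp$ is not a complex multiple of a real vector. Hence $|\re p|$ is comparable to $s$, and $|\nabla_y(\eta\cdot p)| \geq c|\eta|$ for real $\eta$. Equivalently, $y \mapsto \re p$ is a submersion. It follows that the set where $|\re p\cdot\eta| \leq s^{2/3}$, for some graph and some $\eta \in \Gamma$ with $0<|\eta| \leq s^{2\theta}$, has relative measure $O(s^{2n\theta-1/3}) = o(1)$. We place the origin of the variable $y$ at a point of the half-size ball outside this set. Once a graph is chosen, we put $R = |\re p|$ at this point. The first part of (\ref{caseII}) follows.

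If $E$ is not constant on $\Sigma$, then some coefficient of $\Phi$ is not constant. So we can choose a graph on which $|E| \to \infty$ at the chosen point. Then $Mp/E = o(R)$, and (II) holds.

If $E$ is constant on $\Sigma$, then it is positive, as one sees on $\Sigma_\R$. Suppose that $M \neq 2E I$. By the submersion property, $y_0$ can be chosen so that the quadratic form of $2EI-M$ does not vanish at the limiting values of $\re p/s$. After shrinking the ball, we again get (II).

It remains to exclude the case $M = 2EI$. Here $\nabla k(p) = 2p$ on an open piece of a real sphere. Let $\phi$ and $\phi^*$ be positive eigenfunctions for $p$ and $-p$, with $\int \phi\phi^*=1$. Put $m = \phi\phi^*$ and $\chi = \frac12 \ln(\phi/\phi^*)$. The two eigenvalue equations imply that ${\rm div}(m(p+\nabla\chi))=0$. Therefore
\[
0 = p\cdot \nabla k(p) - 2|p|^2 = 2\int \phi^* p\cdot\nabla\phi = 2\int m\, p\cdot\nabla\chi = -2\int m|\nabla\chi|^2.
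\]
So $\chi$ is constant, $p\cdot\nabla m=0$, and $p\cdot\nabla\phi=0$. Then $V = k(p)-|p|^2-\Delta\phi/\phi$ is invariant under translations along $p$. These vectors $p$ span $\R^n$, which contradicts (\ref{assume}). \qed
\medskip

We prepare case (II) for later use. Fix $r \geq 1$ and consider the frequencies that are resonant somewhere in the ball $|y| \leq r$. They satisfy $|\xi| \lesssim R$, so the second derivatives of $\sigma_\xi$ in $y$ are bounded, independently of $r$. The vectors $G_\xi = \nabla_y\sigma_\xi(0)$ satisfy
\begin{equation} \label{grad}
|G_\xi - G_{\xi'}| \geq c|\xi-\xi'|.
\end{equation}
Call $\xi$ {\it fast} if $|G_\xi| \geq C_1r$, and {\it slow} otherwise. Here $C_1$ is so large that $|\nabla_y\sigma_\xi - G_\xi| \leq |G_\xi|/4$ in the ball for fast $\xi$. Then, on each complex line parallel to $\overline{G_\xi}$,
\begin{equation} \label{fast}
|\sigma_\xi(y)-\sigma_\xi(y')| \geq \tfrac12 |G_\xi|\,|y-y'|.
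\end{equation}
Slow frequencies are within distance $O(r)$ of each other. By (\ref{diff}) and (\ref{caseII}), {\it at most one of them is resonant at any given point of the ball.}

Finally, fix a point $(p,E)$ over this ball. Suppose that $\xi$ is the only resonant frequency in a set $\Lambda$, and let $f$ be the scalar (\ref{schur}) with $B=\{\xi\}$. The branch $h$ through $(p,E)$ is holomorphic within distance $c/R$ of $p$, with gradient $O(R)$. In this neighborhood, with $E=h(p)$, every fixed neighbor of $\xi$ drops out in the limit. So $f-\sigma_\xi-\hat V(0) \to 0$. By Cauchy's estimate and (\ref{caseII}),
\begin{equation} \label{single}
|\partial_v f(p,h(p))| \geq cR,
\end{equation}
where $\partial_v$ is the total derivative in the direction $v$.

\section{The case of measurable coefficients.} \label{meas}

In dimension three, the resonant frequencies lie near a circle. We will show that the points with two resonant frequencies are too sparse to contain $\Sigma$. We use the following theorem of Alexander, Taylor, and Ullman \cite{ATU}. If an analytic curve in the ball of radius $\delta$ in $\C^2$ passes through the center, then the areas of its two coordinate projections add up to at least $\pi\delta^2$. In particular, any cover of the curve by sets $U_j$ satisfies
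\begin{equation} \label{atu}
\sum_j (\diam U_j)^2 \geq \delta^2/2.
\end{equation}

\begin{theorem} \label{thm3}
Let $n=3$, and let the growth rate $V$ be bounded and measurable. Then $W$ is an ellipsoid if and only if $V$ is constant almost everywhere.
\end{theorem}

\proof Assume (\ref{assume}) and apply Lemma~\ref{points}. The set
\[
\mathcal{C} = \{\kappa \in \R^3: (a+i\kappa)\cdot(a+i\kappa) = E_0\}
\]
is a circle of radius $|a|+O(1)$. It lies in a plane orthogonal to $v = a/|a|$, at a bounded distance from the origin. For fixed $r>0$, the inequality $|\sigma_\xi(p_0,E_0)| \lesssim rR$ implies that $b+\xi$ is within distance $Cr$ of $\mathcal{C}$.

Consider case (II). By (\ref{fast}), a fast frequency is resonant on a fraction $O(r^{-2}|G_\xi|^{-2})$ of the ball $|y| \leq r$. If it is resonant somewhere in the ball, then $b+\xi$ is within $Cr$ of $\mathcal{C}$. By (\ref{grad}), for $T \geq r$ there are $O(r^2T)$ such frequencies with $|G_\xi| \leq T$. Summing over dyadic $T \geq r$, we get a total fraction $O(1/r)$. For large fixed $r$, some point therefore has no fast resonant frequency. It has exactly one resonant frequency, and (\ref{single}) with $\Lambda=\Gamma$ contradicts (\ref{tang}).

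We turn to case (I), and put $E=h(p)$ throughout. Let $u = e_1+ie_2$, where $e_1,e_2$ is an orthonormal basis of $v^\perp$. For real $\eta$, the number $|u\cdot\eta|$ is the length of the projection of $\eta$ onto $v^\perp$. Fix a small $\delta>0$ and consider the slice
\[
p = p_0+yu+zv, \qquad (y,z) \in \C^2, \quad |y|^2+|z|^2<\delta^2.
\]
Its intersection $Y$ with $X$ contains the center, and is either a curve or the whole slice. Thus (\ref{atu}) applies to $Y$. We will construct a cover that violates this inequality. Constants implied by $\lesssim$ will not depend on $\delta$.

If $\xi$ is resonant somewhere in the slice, then $b+\xi$ is within $C\delta$ of $\mathcal{C}$. Moreover, $\partial_z\sigma_\xi = 2|a|+O(1)$ and $|\partial_y\sigma_\xi| \lesssim R$. Two points at which $\xi$ is resonant therefore satisfy
\begin{equation} \label{graph}
|z-z'| \lesssim |y-y'|+1/R.
\end{equation}
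Put $L = K\delta^{-3}$ and $\gamma = \delta^{3/2}$.

{\it Step 1. Points whose resonant frequencies are close together.} Let $Y'$ consist of the points of $Y$ at which the set of resonant frequencies has diameter less than $L$. We may assume that $\eta_0$ is either fixed or tends to infinity. Take any sequence of points $p \in Y'$, with resonant frequencies $\xi$. Along a subsequence, the resonant set translated by $-\xi$ is fixed, and $\sigma_\xi \to t$. By (\ref{diff}) and (I), after a further extraction there are two possibilities:

(a) $\sigma_{\xi+\eta} \to \infty$ for every fixed $\eta \neq 0$;

(b) $\eta_0$ is fixed and nonzero, $(p+i\xi)\cdot e \to \omega$ for $e=\eta_0/|\eta_0|$, and $\sigma_{\xi+\eta} \to \infty$ for every fixed $\eta \notin \Z\eta_0$.

Take the Schur complement of $D$ onto the resonant set of $p$, and evaluate it at $p+\zeta v/(2R)$, where $|\zeta|<c$. By (\ref{tang}), its determinant has a multiple zero at $\zeta=0$. In case (a) the determinant converges to $\zeta+t+\hat V(0)$, which is impossible. In case (b) it converges to the determinant of a Schur complement of $A(\omega)+t+\zeta$. Hence $(\omega,t)$ belongs to the set in Lemma~\ref{hill}.

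The sequence was arbitrary. So either $Y'$ is empty for large $R$, or $\eta_0$ is fixed and nonzero and all the numbers $(p+i\xi)\cdot e$ above are within $o(1)$ of a fixed finite set. In the latter case $(b+\xi)\cdot e$ is bounded and $v\cdot e = o(1)$. Since $b+\xi$ is near $\mathcal{C}$, this leaves a bounded number of possible $\xi$. Given $\xi$ and an element of the finite set, $y$ is determined up to $o(1)$, and so is $z$ by (\ref{graph}). Thus $Y'$ is covered by a bounded number of sets of diameter $o(1)$.

{\it Step 2. A cover of the remaining points.} Let $U(\xi,\eta)$ be the part of the slice where both $\xi$ and $\xi+\eta$ are resonant. These sets, with $|\eta| \geq L$, cover $Y\setminus Y'$. If $U(\xi,\eta)$ is nonempty, then $|\eta| \lesssim R$, and (\ref{diff}) gives
\begin{equation} \label{pair}
|v\cdot\eta| \lesssim \delta|\eta|/R, \qquad |(b+\xi+\eta/2)\cdot\eta| \lesssim |\eta|.
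\end{equation}
By (\ref{diff}), two points of this set also satisfy $|(p-p')\cdot\eta| \leq 2K$. Together with (\ref{graph}) and (\ref{pair}), this gives $\diam U(\xi,\eta) \lesssim 1/|\eta|$. It remains to sum $|\eta|^{-2}$ over the nonempty sets.

{\it Step 3. Pairs with $L \leq |\eta| \leq \gamma R$.} For each $\eta$, the second condition in (\ref{pair}) allows $O(1)$ points $b+\xi$ near $\mathcal{C}$. So it is enough to count the vectors $\eta$. Let $N(T)$ be the number of lattice points in the convex body $\{|\eta| \leq T,\ |v\cdot\eta| \leq C\delta T/R\}$. We use Blichfeldt's bound: if the lattice points of a symmetric convex body span the ambient space, their number is at most a constant times the volume divided by the covolume.

If our points span $\R^3$, then $N(T) \lesssim \delta T^3/R$. If they lie on a line, then $N(T) \lesssim T$. Suppose that they span a plane. If the lattice in this plane has covolume at least $R^{\theta/2}$, then $N(T) \lesssim T^2R^{-\theta/2}$. Otherwise it has a basis of vectors shorter than $R^\theta$. By (I), one of them satisfies $|a\cdot\eta|>R^{1/2}$. The projection of $v$ onto the plane then has length at least $cR^{-1/2-\theta}$, so the section of the body has area $O(T^2R^{\theta-1/2})$. In all cases
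\[
N(T)/T^2 \lesssim \delta T/R + 1/T + R^{-\theta/2}.
\]
Summing over dyadic $T$ between $L$ and $2\gamma R$, we see that these pairs contribute at most $C(\delta\gamma+1/L)+o(1)$.

{\it Step 4. Pairs with $|\eta|>\gamma R$.} We show that long arcs of $\mathcal{C}$ are equidistributed modulo $\Gamma$. Let $\lambda \neq 0$ be a fixed period of the medium, and let $\lambda_\perp$ be its projection onto $v^\perp$. Then $R|\lambda_\perp| \to \infty$. Indeed, otherwise $a\cdot\eta$ would stay bounded along a subsequence for two independent vectors $\eta \in \Gamma$ orthogonal to $\lambda$, contrary to (I). By van der Corput's lemma, the integral of $e^{i\lambda\cdot\kappa}$ over any arc is $O(R(R|\lambda_\perp|)^{-1/2}) = o(R)$. So the integral of a fixed smooth $\Gamma$-periodic function over an arc of length $T$ is $T$ times its mean, plus $o(R)$. This is uniform in the arc and in translations of the function.

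Take a nonnegative function with mean $O(\delta^3)$ that equals one within distance $2C\delta$ of $b+\Gamma$. Each point of $b+\Gamma$ within $C\delta$ of the arc contributes at least $c\delta$ to the integral. Hence, for $T \geq \gamma R$ and large $R$, there are $O(\delta^2T)$ such points. There are thus $O(\delta^2R)$ choices of $\xi$, and for each of them $O(\delta^2T)$ choices of $\eta$ with $|\eta| \leq T$. Summing over dyadic $T \geq \gamma R$, we get a contribution $O(\delta^4/\gamma)$.

Altogether, (\ref{atu}) gives
\[
\delta^2 \lesssim \delta\gamma + 1/L + \delta^4/\gamma + o(1) \lesssim \delta^{5/2}+o(1).
\]
This is false when $\delta$ is small and $R \to \infty$. \qed

\section{The case of smooth coefficients.} \label{smooth}

In high dimensions many frequencies can be resonant at a typical point, and the counting above fails. When $V$ is smooth, however, distant frequencies hardly interact. This allows us to separate the corresponding branches on a much finer scale. In this section $V \in C^\infty$, and $O(R^{-\infty})$ means $O(R^{-N})$ for every $N$.

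\subsection{Decoupling of resonances.}

Let $p_0$ be as in case (I). The construction also applies in case (II), with $\eta_0=0$ and with $p_0$ replaced by any of the points $p(y)$, $|y| \leq r$. Put $E=h(p)$ on the ball $\mathcal{N} = \{|p-p_0| \leq R^{-2}\}$. The set $S$ of frequencies resonant at $p_0$ has $O(R^n)$ elements. All other frequencies satisfy $|\sigma_\xi| \geq K/2$ on $\mathcal{N}$.

Put $L = R^{\theta/4}$. By (\ref{diff}), points of $S$ in different cosets of $\Z\eta_0$ are more than $L^4$ apart. Along a coset, $\sigma_\xi$ is a quadratic polynomial in the arc length, with leading coefficient $-1$. Taking the second divided difference, we see that
\begin{equation} \label{three}
\begin{gathered}
\text{three distinct points of a coset at which } \sigma_\xi \text{ is bounded}\\
\text{are at bounded distances from each other.}
\end{gathered}
\end{equation}

We divide $S$ into {\it blocks}. The points of $S$ in one coset form a single block if their diameter is at most $L^2$. Otherwise there are exactly two of them, and each is a block. The number of points in a block is bounded. Let $\Lambda_B$ be the $L$-neighborhood of a block $B$ in $\Gamma$. Distinct blocks satisfy
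\begin{equation} \label{sep}
{\rm dist}(B,B') \geq cL \max(\diam\Lambda_B, \diam\Lambda_{B'}).
\end{equation}
Let $\mathcal{M}_B$ be the matrix (\ref{schur}) for $B \subset \Lambda_B$, and let $f_B(p) = \det\mathcal{M}_B$.

\begin{lemma} \label{decouple}
Fix $A>0$. Let $R$ be large, $|p-p_0| \leq R^{-2}/2$, and $(p,h(p)) \in \Sigma$. Then either $|f_B(p)|, |f_{B'}(p)| \leq R^{-A}$ for two distinct blocks, or $|f_B(p)|, |\nabla f_B(p)| \leq R^{-A}$ for one block.
\end{lemma}
\proof Let $\mathcal{M}$ be the matrix (\ref{schur}) for $S \subset \Gamma$. Expand its entries as sums over paths in $\Gamma$. The difference $\mathcal{M}-\bigoplus_B\mathcal{M}_B$ involves only the paths that start in a block $B$ and leave $\Lambda_B$. If such a path has $m+1$ steps, one of them is longer than $L/(m+1)$. Each entry of the difference is thus bounded on $\mathcal{N}$ by
\[
\sum_{m=0}^\infty (m+1)4^{-m} \sum_{|\eta|>L/(m+1)} |\hat V(\eta)| = O(R^{-\infty}).
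\]

Suppose that the first alternative fails. Choose $B$ so that $|f_{B'}(p)|>R^{-A}$ for all $B' \neq B$. The matrices $\mathcal{M}_{B'}$ have bounded size and bounded entries on $\mathcal{N}$. By Cauchy's estimate and Cramer's rule, their inverses are $O(R^A)$ within distance $R^{-A-3}$ of $p$. In this ball we can take a further Schur complement of $\mathcal{M}$, onto $B$. It shows that $F$ is a nonvanishing multiple of $f_B+O(R^{-\infty})$. By (\ref{tang}) and Cauchy's estimate, $f_B(p)$ and $\nabla f_B(p)$ are $O(R^{-\infty})$. \qed
\medskip

To show that both alternatives are rare, we use the following consequence of the Weierstrass preparation theorem.

\begin{lemma} \label{elim}
Let $f_j(Y,t)$ and $g_j(Y,t)$ be holomorphic near the origin of $\C^{n-1}\times\C$ and converge uniformly to $f$ and $g$. Suppose that $f(0,\cdot) \not\equiv 0$, and that $f(Y,\cdot)$ and $g(Y,\cdot)$ have no common zeros for a dense set of $Y$. Then there are $C,\gamma>0$ and a neighborhood of the origin in which, for large $j$ and all $\tau \in (0,1)$:

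{\rm (a)} the set $\{t: |f_j(0,t)| \leq \tau\}$ is covered by at most $C$ discs of radius $C\tau^\gamma$;

{\rm (b)} the projection of $\{|f_j| \leq \tau,\ |g_j| \leq \tau\}$ to the $Y$-space has measure at most $C\tau^\gamma$.
\end{lemma}
\proof We may assume that $f(0,0)=0$. In a fixed polydisc, $f_j$ is a monic polynomial in $t$ of fixed degree $m$, multiplied by a function bounded away from zero uniformly in $j$. If $|f_j(Y,t)| \leq \tau$, then $t$ is within $C\tau^{1/m}$ of a root. This proves (a).

Let $r_j(Y)$ be the product of the values of $g_j(Y,\cdot)$ at these $m$ roots. On the projection in (b) we have $|r_j| \leq C\tau^{1/m}$. The functions $r_j$ are holomorphic and converge to a function that is not identically zero. Apply the preparation theorem to $r_j$, in a direction along which the limit does not vanish identically. Fubini's theorem then gives (b). \qed

\subsection{Separation of the branches.}

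\begin{theorem} \label{thmn}
Let $n \geq 3$, and let the growth rate $V$ be infinitely differentiable. Then $W$ is an ellipsoid if and only if $V$ is constant.
\end{theorem}

\proof Assume (\ref{assume}) and apply Lemma~\ref{points}. Consider case (II) first, with $r=1$. All blocks are single frequencies, and we write $f_\xi$ for $f_{\{\xi\}}$. Wherever $|\sigma_\xi| \leq 6K$, the other entries in $\Lambda_{\{\xi\}}$ have modulus at least $R^{1/2}$. Differentiating (\ref{schur}) there, we get, for fast $\xi$,
\[
|\nabla_y(f_\xi-\sigma_\xi)| \lesssim (|G_\xi|+L)/R = o(|G_\xi|).
\]
If $\xi$ is resonant at two points of a line parallel to $\overline{G_\xi}$, then $|\sigma_\xi| \leq 6K$ between them, by (\ref{fast}). So $|f_\xi(y)-f_\xi(y')| \geq |G_\xi||y-y'|/4$ for such points. Hence the set where $\xi$ is resonant and $|f_\xi| \leq R^{-n}$ has measure $O(R^{-2n})$.

There are $O(R^n)$ frequencies to consider, so some $y$ avoids these sets for all fast $\xi$. At this point at most one block has $|f_\xi| \leq R^{-n}$. Thus the first alternative of Lemma~\ref{decouple} fails for $A=n$. The second fails by (\ref{single}), and we have a contradiction.

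We turn to case (I). Now let $v$ be the normalized projection of $a$ onto $\eta_0^\perp$, so that $|v-a/|a|| \lesssim R^{-1/2}$. Write $p = p_0+y+zv$, where $y\cdot v=0$. We may assume that $v$ converges, and we identify the spaces of the variable $y$ by convergent orthonormal frames.

Let $\xi_B$ be an end point of a block $B$, and put $t = \sigma_{\xi_B}(p)-\sigma_{\xi_B}(p_0)$. For bounded $y$ and $z$ we have $\partial_zt = (2+o(1))R$ and $|\nabla_yt| \lesssim R$. So $(y,t)$, with $|y|,|t| \leq 1$, can be used as coordinates, and $|z| \lesssim |y|+1/R$. In these coordinates
\begin{equation} \label{vary}
\sigma_{\xi_B+\eta}(p)-\sigma_{\xi_B+\eta}(p_0) = t+2i(y+zv)\cdot\eta.
\end{equation}

{\it Step 1. One block.} Put $\ell_B = \diam B$ if $B$ has at least two points, and $\ell_B = L$ otherwise. Take any sequence of blocks. We claim that, along a subsequence, the functions $f_B(Y/\ell_B,t)$ are defined in a fixed neighborhood of the origin and converge there to a function $f(Y,t)$ with the following properties: $f(0,\cdot) \not\equiv 0$, and $f(Y,\cdot)$ has only simple zeros for a dense set of $Y$.

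Suppose that $B$ is a single point. By (\ref{vary}), the entries in $\Lambda_B$ change by less than $K/2$ when $Y$ and $t$ are small. Their derivatives in $t$ are $1+o(1)$. Differentiating (\ref{schur}) gives
\[
|\partial_tf_B-1| \leq (1+o(1)) \frac{\|V\|_\infty^2}{(K/2-\|V\|_\infty)^2} \leq \frac12,
\]
and the claim follows from Montel's theorem.

Suppose that $B$ has at least two points. Put $e = \eta_0/|\eta_0|$ and $\omega = (p_0+i\xi_B)\cdot e$. At $p_0$ we have $\sigma_{\xi_B+xe}-\sigma_{\xi_B} = 2i\omega x-x^2$. Since both end points of $B$ are resonant, $|\omega| \lesssim \ell_B$. Hence $|\sigma_{\xi_B+xe}| \geq x^2/2$ for $|x| \geq C\ell_B$. As $v\cdot e=0$, the change (\ref{vary}) in this entry is $t+2ixY\cdot e/\ell_B$. So the nonresonant entries on the coset stay above $K/2$ in modulus for small $Y$ and $t$. The entries of $\Lambda_B$ off the coset tend to infinity uniformly, by (\ref{diff}) and (I). Thus $f_B$ is defined in a fixed neighborhood of the origin.

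If $\ell_B$ is bounded, we may assume that $\eta_0$ and $B-\xi_B$ are fixed, that $\omega \to \omega_\infty$, and that $\sigma_{\xi_B}(p_0) \to t_\infty$. The limit $f$ is the determinant of a Schur complement of $A(\omega_\infty+Y\cdot e)+t_\infty+t$. This operator has discrete spectrum, and the claim follows from Lemma~\ref{hill}.

If $\ell_B \to \infty$, then $B$ has two points. By (\ref{three}), all fixed neighbors of each of them drop out in the limit. The Fourier coefficient that couples the two points tends to zero. So $f = (t+\alpha)(t+\beta \pm 2iY\cdot e_\infty)$, where $\alpha$ and $\beta$ are constants and $e_\infty = \lim e$. The claim holds in this case as well.

Consequently, Lemma~\ref{elim} applies to the pair $f_B$, $\partial_tf_B$.

{\it Step 2. Two blocks.} Take any sequence of pairs of distinct blocks $B$, $B'$. Put $\eta = \xi_{B'}-\xi_B$ and $y = Y/|\eta|$. We have $|\eta| \lesssim R$ and $|a\cdot\eta| \leq K$. Hence $|z| \lesssim 1/|\eta|$ and $v\cdot\eta = o(|\eta|)$. By (\ref{vary}), the coordinates $t$ and $t'$ of the two blocks are related by
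\[
t' = t+2iY\cdot e'+o(1),
\]
where $e' = \lim \eta/|\eta|$ is a unit vector orthogonal to $\lim v$. By (\ref{sep}), both $\ell_B$ and $\ell_{B'}$ are $o(|\eta|)$. Let $f$ and $\tilde f$ be the limits from Step 1 for the two blocks. In the present scaling,
\[
f_B \to f(0,t), \qquad f_{B'} \to \tilde f(0,t+2iY\cdot e').
\]
Both $f(0,\cdot)$ and $\tilde f(0,\cdot)$ have isolated zeros. So the two limits have no common zeros for a dense set of $Y$, and Lemma~\ref{elim} applies to the pair $f_B$, $f_{B'}$.

In each of these scalings, $\mathcal{N}$ shrinks to the origin. Moreover, every sequence of blocks or pairs has a subsequence to which Lemma~\ref{elim} applies. Therefore, for large $R$, its conclusions hold in $\mathcal{N}$ with the same $C$ and $\gamma$ for all blocks and pairs. Indeed, otherwise there would be a sequence whose $j$-th term violates them with $C=j$ and $\gamma=1/j$. Returning to the variables $y$ and $z$ affects only the constant $C$.

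{\it Step 3. The projection of $X$.} By Lemma~\ref{elim}(a), the set of $z$ for which $|z| \leq R^{-2}$ and $|f_B(p_0+zv)| \leq R^{-A_0}$ for some $B$ is covered by discs whose radii add up to $O(R^{n-\gamma A_0})$. Fix $A_0$ with $\gamma A_0>n+2$. Then some circle $|z|=\rho_1$, with $R^{-2}/8<\rho_1<R^{-2}/4$, misses all these discs.

Put $\rho = R^{-A_0-3}$. By Cauchy's estimate, $|f_B|>R^{-A_0}/2$ for every block when $|y| \leq \rho$ and $|z|=\rho_1$. By Lemma~\ref{decouple}, no such point belongs to $X$. Hence the projection of $X\cap\{|y|<\rho,\ |z|<\rho_1\}$ to the ball $|y|<\rho$ is proper and has finite fibers. This piece of $X$ contains $p_0$ and has dimension $n-1$, so the projection is onto.

Thus, over every $y$ in the ball, there is a point at which one of the alternatives of Lemma~\ref{decouple} holds. In the second alternative we also have $|\partial_tf_B| \leq R^{-A}$. Summing the bound of Lemma~\ref{elim}(b) over all blocks and pairs, we obtain
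\[
\rho^{2n-2} \lesssim R^{2n-\gamma A}.
\]
Here $A$ is arbitrary, while $\gamma$ and $A_0$ do not depend on it. For large $A$ this is a contradiction. \qed

\section{Remarks and generalizations.} \label{remarks}

{\bf 1.} Let $w(e) = \max\{s: se \in W\}$ be the speed at which a solution with compactly supported initial data spreads in the direction $e$. Always $w(e) \leq h(e)$. If $V$ is nonconstant and satisfies the assumptions of either theorem, then
\[
w(e)<h(e) \quad \text{for all } e \text{ outside a closed subset of the sphere of measure zero.}
\]
Indeed, $\nabla h(e)$ is the only point of $W$ that maximizes $x\cdot e$. So $w(e)=h(e)$ exactly when $\nabla h(e) = h(e)e$, that is, when $e$ is a critical point of $h$ on the sphere. The function $h$ is analytic on the sphere, and it is not constant by our theorems. Analyticity also shows that $h^2$ cannot agree with a quadratic form on any open set of directions.

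{\bf 2.} Some restriction on the diffusion is necessary. Replace $\Delta+V$ by $\alpha(x)\Delta+V$, where $\alpha$ is a positive periodic function. Let $\bar\alpha$ be its harmonic mean, and suppose that $\sup\alpha<2\bar\alpha$. For $\mu>0$, take
\[
V(x) = \mu^2(2\bar\alpha-\alpha(x)).
\]
When $|p|=\mu$, the principal eigenfunction of $\alpha(\nabla+p)^2+V$ is $1$, and that of the adjoint operator is $1/\alpha$. Hence $k(p) = 2\mu^2\bar\alpha$ and $\nabla k(p) = 2\bar\alpha p$. Since $p\cdot\nabla k(p) = k(p)$, we have $s(e)=\mu$ for all $e$, and $W$ is the ball of radius $2\mu\bar\alpha$. For a two-phase composite, the relation between $V$ and $\alpha$ involves only the material constants and the volume fraction. When it holds, the front is round whatever the geometry of the inclusions.

{\bf 3.} We do not know whether the example in Remark 2 is the only way to get a Riemannian metric from an operator $\alpha(x)\Delta+V$. Our proof uses the fact that $E$ enters $D$ as a multiple of the identity, which is lost after division by $\alpha$. The proof also does not cover discontinuous growth rates for $n \geq 4$, or the perforated domains of \cite{Du}.

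\begin{thebibliography}{99}

\bibitem{ATU} H. Alexander, B. A. Taylor, J. L. Ullman, {\it Areas of projections of analytic sets}, Invent. Math. 16 (1972), 335--341.

\bibitem{Ba} V. Bangert, {\it Geodesic rays, Busemann functions and monotone twist maps}, Calc. Var. Partial Differential Equations 2 (1994), 49--63.

\bibitem{BKT} D. B\"attig, H. Kn\"orrer, E. Trubowitz, {\it A directional compactification of the complex Fermi surface}, Compositio Math. 79 (1991), 205--229.

\bibitem{BHN} H. Berestycki, F. Hamel, N. Nadirashvili, {\it The speed of propagation for KPP type problems. I: Periodic framework}, J. Eur. Math. Soc. 7 (2005), 173--213.

\bibitem{Ch} E. M. Chirka, {\it Complex Analytic Sets}, Kluwer, 1989.

\bibitem{DG} W. Ding, T. Giletti, {\it Admissible speeds in spatially periodic bistable reaction-diffusion equations}, arXiv:2006.05118.

\bibitem{Du} R. Ducasse, {\it Propagation properties of reaction-diffusion equations in periodic domains}, arXiv:1709.07197.

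\bibitem{Fr} M. Freidlin, {\it Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{FK} M. Freidlin, L. Koralov, {\it Front propagation for reaction-diffusion equations in composite structures}, arXiv:1805.01507.

\bibitem{GF} J. G\"artner, M. Freidlin, {\it On the propagation of concentration waves in periodic and random media}, Soviet Math. Dokl. 20 (1979), 1282--1286.

\bibitem{KT} H. Kn\"orrer, E. Trubowitz, {\it A directional compactification of the complex Bloch variety}, Comment. Math. Helv. 65 (1990), 114--149.

\bibitem{Ku} P. Kuchment, {\it Floquet Theory for Partial Differential Equations}, Birkh\"auser, 1993.

\bibitem{Liu} W. Liu, {\it Irreducibility of the Bloch variety for periodic Schr\"odinger operators in arbitrary dimension}, arXiv:2609.16763.

\bibitem{LTY} S. Luo, H. V. Tran, Y. Yu, {\it Some inverse problems in periodic homogenization of Hamilton-Jacobi equations}, arXiv:1505.05943.

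\bibitem{Na} M. A. Naimark, {\it Linear Differential Operators, Part I}, Ungar, 1967.

\bibitem{Pa} L. Parnovski, {\it Bethe--Sommerfeld conjecture}, Ann. Henri Poincar\'e 9 (2008), 457--508.

\bibitem{Ro} L. Rossi, {\it Freidlin--G\"artner formula and asymptotic profile in reaction-diffusion equations}, arXiv:2604.27556.

\end{thebibliography}

\end{document}
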